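\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\qv}{\mathcal{M}}
\newcommand{\tb}{\mathcal{V}}
\newcommand{\lb}{\mathcal{L}}
\newcommand{\fl}{\mathcal{F}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ext}{{\textstyle\bigwedge^{\bullet}}}
\newcommand{\cver}[1]{\hat V^{(#1)}}
\newcommand{\ver}[1]{V^{(#1)}}
\newcommand{\ovir}{\mathcal{O}^{\mathrm{vir}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nw}{neg}

\title{Capped vertex functions and wreath Macdonald polynomials for all colors, cores, and stability conditions}
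\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute $K$-theoretic capped vertex functions of cyclic Nakajima quiver varieties with one-dimensional framing. Assuming a conjecture on quantum toroidal algebras, Ayers and Dinkins showed that on $\mathrm{Hilb}^n([\C^2/\Z_l])$ the exterior powers of the $0$th tautological bundle give an evaluation of wreath Macdonald polynomials. We remove the assumption and extend their formula to every generic stability condition, where polynomials of all cores appear. We also extend it to every tautological bundle, after a twist by an explicit line bundle. Without the twist, we give a finite formula and prove that it is not an evaluation. For arbitrary dimension vectors, we show that the capped vertex at $q=\infty$ deforms the evaluation formula of Romero and Wen, and we determine the cores for which it is independent of $q$.
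\end{abstract}

{\small\tableofcontents\par}

\section{Introduction}

\subsection{Enumerative geometry of cyclic quiver varieties}

The capped vertex \cite{Ok} converts descendant insertions into relative insertions in the $K$-theoretic quasimap theory of a Nakajima variety. It is rational in the K\"ahler parameters \cite{Sm,Zhu}, but few closed formulas for it are known. Dinkins and Smirnov treated zero-dimensional $A_\infty$ quiver varieties \cite{DS}. Ayers and Smirnov treated the exterior powers of the tautological bundle on $\mathrm{Hilb}^n(\C^2)$ \cite{AS}.

Our starting point is the work of Ayers and Dinkins \cite{AD}. They express the capped vertex of $\mathrm{Hilb}^n([\C^2/\Z_l])$ with descendants $\bigwedge^j\tb_0$ through the wreath Macdonald polynomials $H_\lambda$. Their theorem concerns one color, the empty core, and the positive stability condition, and it assumes a conjecture comparing representations of the quantum toroidal algebra \cite[section 6.1]{AD}. They ask whether the evaluation formulas for other colors and cores have quantum deformations, whether there is a formula for $\bigwedge^j\tb_m$ with $m\neq0$, and how the answer depends on stability. We address these three questions, unconditionally and for all $l\geq1$.

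\subsection{The capped descendant vertex}

Let $\epsilon_0,\dots,\epsilon_{l-1}$ be the standard basis of $\Z^l$, with indices read modulo $l$, and let $\delta=(1,\dots,1)$. Let $\qv_\theta(\dv)$ be the cyclic quiver variety with dimension $\dv$, framing $\epsilon_0$, and stability $\theta$. It carries an action of $\bT=(\C^\times)^2$ with coordinates $t_1,t_2$, and we put $\hbar=t_1t_2$. Set
\[
\eta_i=\delta_{i,0}+\dv_{i-1}-2\dv_i+\dv_{i+1},\qquad \lb=\bigotimes_i(\det\tb_i)^{\eta_i}.
\]
We use a polarization with determinant $\lb$, see section \ref{sec:qm}. For $\dv=n\delta$ we have $\lb=\det\tb_0$, as in \cite[section 5.1]{AD}. Writing $\ext(U)=\sum_j(-1)^j\bigwedge^jU$, we consider the descendants
\[
\tau_m=\ext(u\tb_m),\qquad \sigma_m=\lb\otimes\ext(u\tb_m^\vee).
\]
Up to sign, the coefficients of $\sigma_m$ are the exterior powers of $\tb_m$ twisted by $\lb\otimes(\det\tb_m)^{-1}$. The twist is trivial in the case $\dv=n\delta$, $m=0$ of \cite{AD}.

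For the positive stability condition, $\bT$-fixed points are indexed by partitions $\lambda$. Let $\cver{\tau}_\lambda$ be the restriction of the capped vertex to $\lambda$, and let $B^{(m)}_\lambda$ be the character of $\tb_m^\vee|_\lambda$. For each $l$-core $\kappa$ there is an alphabet $A_{\kappa,m}$, with $A_{\emptyset,m}=\epsilon_m$, such that
\begin{equation}\label{eq:classical}
\ext\big(uB^{(m)}_\lambda\big)=\ext\big(uB^{(m)}_\kappa\big)\,H_\lambda[\epsilon_0-uA_{\kappa,m}]
\end{equation}
for all $\lambda$ with core $\kappa$. For $l\geq3$ this is due to Romero and Wen \cite{RW}, who give $A_{\kappa,m}$ explicitly. Put
\[
y=-\hbar^{-1/2}z_0\cdots z_{l-1},\qquad c=\frac{1-\hbar y}{1-y}.
\]
Inside plethystic brackets, $t_1,t_2,u,y$ are treated as variables.

\begin{thm}\label{thm:A}
Take the positive stability condition, any color $m$, and a partition $\lambda$ with any core $\kappa$. The coefficients of the series $\cver{\sigma_m}_\lambda$ are polynomials in $q^{-1}$, and
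\[
\cver{\sigma_m}_\lambda\Big|_{q=\infty}=\lb|_\lambda\;\ext\big(uB^{(m)}_\kappa\big)\;H_\lambda[c\,\epsilon_0-uA_{\kappa,m}].
\]
The series $\cver{\sigma_m}_\lambda$ is independent of $q$ for all $\lambda$ with core $\kappa$ if and only if $\kappa$ has no box of color $m$. In particular, on $\mathrm{Hilb}^n([\C^2/\Z_l])$ we have, for every $m$,
\[
\cver{\sigma_m}_\lambda=\det\tb_0|_\lambda\cdot H_\lambda\Big|_{p^{(j)}_k=\delta_{0,j}\frac{1-\hbar^ky^k}{1-y^k}-\delta_{m,j}u^k}.
\]
\end{thm}

The cores with no box of color $m$ are the $\binom lm$ partitions inside the $m\times(l-m)$ rectangle. For the other cores we do not determine the coefficients of the positive powers of $q^{-1}$.

\subsection{Wall-crossing}

Now let $\dv=n\delta$ and let $\theta$ be generic with $\theta\cdot\delta>0$. Reflection isomorphisms label the fixed points of $\qv_\theta(n\delta)$ by partitions with a certain core $\kappa(\theta)$, and every core occurs. The remaining generic parameters have the form $\theta^*=(-\theta_{-i})_i$, and transposition identifies $\qv_{\theta^*}(n\delta)$ with $\qv_\theta(n\delta)$. A bar will denote inversion of $t_1$ and $t_2$. Define $S_{\lambda\nu}$ by
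\begin{equation}\label{eq:S}
H_\lambda[X+(c-1)\epsilon_0]=\sum_\nu S_{\lambda\nu}H_\nu[X],
\end{equation}
where $\nu$ has the same core as $\lambda$. An explicit formula is \eqref{eq:Schain} below.

\begin{thm}\label{thm:B}
Let $\theta$ be generic with $\theta\cdot\delta>0$ and let $\lambda\in\qv_\theta(n\delta)^\bT$.
\begin{enumerate}
\item On $\qv_\theta(n\delta)$ we have $\cver{\tau_0}_\lambda=\overline H_\lambda[(1-uc)\epsilon_0]$.
\item On $\qv_{\theta^*}(n\delta)$ we have $\cver{\tau_0}_\lambda=H_\lambda[\hbar(c^{-1}-u)\epsilon_0]$.
\item If $m=0$, or if $\theta_1,\dots,\theta_{l-1}>0$, then on $\qv_\theta(n\delta)$ we have
\[
\cver{\sigma_m}_\lambda=\lb|_\lambda\sum_\nu S_{\lambda\nu}\,\ext\big(u\tb_m^\vee|_\nu\big).
\]
\end{enumerate}
\end{thm}

For positive $\theta$, part 1 is the main theorem of \cite{AD}.\footnote{Replace $u$ by $-u$ and apply the wreath Cauchy identity to obtain the generating function of \cite[Theorem 1.1]{AD}. The bar, which is not written in \cite[Theorem 1.2]{AD}, appears because $\tb_0|_\lambda=\overline{B^{(0)}_\lambda}$.} In general it shows that every wreath Macdonald polynomial, whatever its core, computes a capped vertex function. For $n=2$ it reads
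\[
\cver{\tau_0}=1-uc\,\tb_0+u^2\big(e_2[c]+h_2[c]\det\tb_0\big)
\]
in every chamber with $\theta\cdot\delta>0$. This explains the agreement between two chambers found by computer in \cite[section 1.6]{AD}.

\subsection{Removing the twist}

For $\beta\in\Z^l$ put
\[
Q(\beta)=\tfrac12\sum_i(\beta_i-\beta_{i+1})^2,\qquad y_\beta=(-\hbar^{-1/2})^{\eta\cdot\beta+2Q(\beta)}z^\beta,
\]
so that $y_{k\delta}=y^k$. Write $y_{\lambda/\nu}$ for $y_\beta$ when $\beta$ counts the boxes of $\lambda/\nu$ by color. Let $w_{\lambda\nu}$ be the product defined in \eqref{eq:w}. Call a partition \emph{$m$-free} if its core has no box of color $m$.

\begin{thm}\label{thm:C}
Take the positive stability condition and let $\lambda$ be $m$-free. Then
\[
\cver{\tau_m}_\lambda=(-u)^{\dv_m}\det\tb_m|_\lambda\sum_{\lambda=\nu_0\supsetneq\dots\supsetneq\nu_r}\ext\big(u^{-1}B^{(m)}_{\nu_r}\big)\prod_{j=1}^r\frac{y_{\lambda/\nu_j}\,w_{\nu_{j-1}\nu_j}}{1-y_{\lambda/\nu_j}},
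\]
summed over chains of $m$-free partitions with $r\geq0$.

If $m\neq0$, there is no specialization $\varphi$ of the power sums to series in $z$ such that $\cver{\tau_m}_\lambda$ is a nonzero $z$-independent multiple of $\varphi(H_\lambda)$ for every $\lambda$ with empty core. The same holds with $\overline H_\lambda$ in place of $H_\lambda$.
\end{thm}

Thus the twist in Theorem \ref{thm:A} cannot be omitted.

\subsection{Ingredients in the proof}

The proofs in \cite{AS,AD} enlarge the framing until quantum corrections vanish and then return by means of the fusion operator. We keep the framing fixed. The rigidity argument behind Okounkov's large framing vanishing \cite[section 7.5]{Ok} still identifies the capped vertex with a limit of the bare vertex, but now the limit is not classical. The quasimaps which survive correspond to flags of subrepresentations with dimensions in $\Z\delta$.

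As for nested Hilbert schemes \cite{GSY}, the contributions of these flags are matrix elements of the Ext operator \cite{CO,CNO}. For $l\geq3$, Albion Ferlinc and Wen computed this operator on wreath Macdonald polynomials \cite{FW}. We deduce the cases $l\leq2$ of their theorem and of \eqref{eq:classical} by adding an empty runner to the abacus, a device borrowed from James and Mathas \cite{JM}.

For general $\theta$, the quotients in the flags can be unstable. We replace them by stable representations through a variation of GIT, which we control with the quantization theorem of Teleman and Halpern-Leistner \cite{Tel,HL}.

\section{Partitions and symmetric functions}

\subsection{Partitions, cores, and quotients}

The boxes of $\lambda$ are the pairs $(a,b)$ with $1\leq b\leq\lambda_a$. The box $(a,b)$ has color $a-b$ modulo $l$, and the monomial $t_1^it_2^j$ has color $j-i$. Let $B_\lambda=\sum_{(a,b)\in\lambda}t_1^{b-1}t_2^{a-1}$. Its part of color $m$ is $B^{(m)}_\lambda$.

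The \emph{beads} of $\lambda$ are the integers $x_a(\lambda)=\lambda_a-a+1$ for $a\geq1$. The other integers are \emph{gaps}. The $b$th lowest gap is $b-\lambda'_b$, and it has $\lambda'_b$ beads above it. Runner $i$ consists of the integers congruent to $-i$ modulo $l$. Sliding all beads down their runners gives the core of $\lambda$. The numbers of steps taken by the beads of runner $i$ form the $i$th component of the quotient. We write $n(\lambda)$ for the size of the quotient.

Let $E_{\lambda\nu}$ be the part of color $0$ of
\begin{multline}\label{eq:E}
\overline B_\nu+\hbar B_\lambda-(1-t_1)(1-t_2)B_\lambda\overline B_\nu\\
=\sum_{(a,b)\in\lambda}t_1^{b-\nu_a}t_2^{\lambda'_b-a+1}+\sum_{(a,b)\in\nu}t_1^{\lambda_a-b+1}t_2^{a-\nu'_b},
\end{multline}
where the equality is \cite[Lemma 6]{CO}. If $\nu\subset\lambda$, no term on the right equals $1$. Otherwise, take the largest $a$ with $\nu_a>\lambda_a$. Then the box $(a,\lambda_a+1)$ of $\nu$ contributes $1$. Therefore
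\begin{equation}\label{eq:w}
w_{\lambda\nu}=\frac{\ext(E_{\lambda\nu})}{\ext(E_{\nu\nu})}
\end{equation}
is defined for all $\lambda,\nu$, and it is nonzero exactly when $\nu\subset\lambda$.

\subsection{Wreath Macdonald polynomials}

We work in the polynomial ring over $\Q(t_1,t_2)$ on the colored power sums $p_k^{(i)}$. An \emph{alphabet} is a vector $X=\sum_iX^{(i)}\epsilon_i$ of rational functions or series. We obtain $f[X]$ by replacing $p^{(i)}_k$ with $X^{(i)}$, all variables raised to the $k$th power. Let $(\Sigma X)^{(i)}=X^{(i-1)}$, and let $\vec s_\rho$ be the multi-Schur function of the quotient of $\rho$.

\begin{defn}[\cite{Hai}]
The polynomial $H_\lambda$ is determined by $H_\lambda[\epsilon_0]=1$ and
\[
H_\lambda[(1-t_1\Sigma)X]\in\operatorname{span}_{\rho\unrhd\lambda}\vec s_\rho,\qquad
H_\lambda[(1-t_2^{-1}\Sigma)X]\in\operatorname{span}_{\rho\unlhd\lambda}\vec s_\rho,
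\]
where $\rho$ has the same size and core as $\lambda$, and $\unlhd$ is the dominance order.
\end{defn}

These polynomials exist \cite{BF} and are homogeneous of degree $n(\lambda)$. Those with a fixed core form a basis.

\subsection{Branching and evaluation}

\begin{prop}\label{prop:branch}
Let $l\geq1$ and let $\lambda$ have core $\kappa$. Then \eqref{eq:classical} holds, and
\begin{align}
H_\lambda[X+(1-\hbar)x\epsilon_0]&=\sum_{\nu}x^{n(\lambda)-n(\nu)}w_{\lambda\nu}H_\nu[X],\label{eq:branch}\\
H_\lambda[(1-\hbar u)\epsilon_0]&=\ext(uE_{\lambda\kappa}),\label{eq:eval0}
\end{align}
where $x$ is a variable and $\nu$ runs over the partitions with core $\kappa$.
\end{prop}

\begin{proof}
First let $l\geq3$. Then \eqref{eq:classical} is the evaluation formula of \cite{RW}. By \cite[Theorem 1.1]{FW},
\[
\langle H^\dagger_\nu,\mathsf W(u)H_\lambda\rangle=u^{-n(\nu)}\ext(uE_{\lambda\nu}).
\]
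Here $H_\nu^\dagger$ pairs to zero with $H_\rho$ for $\rho\neq\nu$. The operator $\mathsf W(u)$ is the substitution $X\mapsto X+(1-\hbar u)\epsilon_0$, followed by multiplication by a series which has constant term $1$ and equals $1$ at $u=1$. Taking $u=1$ and $\lambda=\nu$ gives $\langle H^\dagger_\nu,H_\nu\rangle=\ext(E_{\nu\nu})$. Then $u=1$ and homogeneity give \eqref{eq:branch}, while $\nu=\kappa$ gives \eqref{eq:eval0}.

It remains to deduce the case $l$ from the case $l+1$. We mark objects for $l+1$ with a tilde, and relate the parameters by $\tilde t_1^{\,l+1}=t_1^l$ and $\tilde t_1\tilde t_2=\hbar$. Fix $\kappa$ and $n\geq1$, consider only quotients of size at most $n$, and choose $R\gg0$. Move the beads of $\lambda$ by the increasing map
\[
kl-i\longmapsto k(l+1)-i,\qquad 0\leq i\leq l-1.
\]
Add beads at $k(l+1)-l$ for all $k\leq-(l+1)R$, and translate everything by $(l+1)R$. The result is the bead set of a partition $\tilde\lambda$ with core $\tilde\kappa$. Its quotient is that of $\lambda$, followed by an empty component.

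\emph{Characters.} A term of the first sum in \eqref{eq:E} is $t_1^{h-x_a(\nu)}\hbar^{r-a+1}$, where $h$ is a gap of $\lambda$ with $r$ beads above it and $1\leq a\leq r$. It has color $0$ exactly when $h$ and $x_a(\nu)$ share a runner. The old gaps give the same terms for $(\tilde\lambda,\tilde\nu)$ as for $(\lambda,\nu)$. The new gaps give none, since they lie above all the new beads. The second sum is handled symmetrically, so $\tilde E_{\tilde\lambda\tilde\nu}=E_{\lambda\nu}$. Likewise,
\[
B^{(m)}_\lambda-B^{(m)}_\kappa=\sum_a\hbar^{a-1}\sum_{\substack{x_a(\kappa)\leq j<x_a(\lambda)\\ j\equiv-m}}t_1^j
\]
agrees with its counterpart for $\tilde\lambda$, up to a monomial independent of $\lambda$.

\emph{Polynomials.} Let $D=\operatorname{diag}(t_1^i)_{0\leq i<l}$ and $\Gamma=D^{-1}(1-t_1\Sigma)^{-1}D$. Then
\[
\Gamma_{ij}=\frac1{1-t_1^l}\quad(i\geq j),\qquad \Gamma_{ij}=\frac{t_1^l}{1-t_1^l}\quad(i<j),
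\]
so $\Gamma$ is the upper left block of $\tilde\Gamma$. Put $P_\lambda[X]=H_\lambda[D\Gamma^{-1}X]$. Since $D$ only rescales multi-Schur functions, the definition of $H_\lambda$ becomes $P_\lambda[\Gamma\epsilon_0]=1$ and
\[
P_\lambda\in\operatorname{span}_{\rho\unrhd\lambda}\vec s_\rho,\qquad
P_\lambda\big[(\hbar^{-1}+(1-\hbar^{-1})\Gamma)X\big]\in\operatorname{span}_{\rho\unlhd\lambda}\vec s_\rho.
\]
These conditions still determine $P_\lambda$ when dominance is replaced by the lexicographic order $\leq$. Indeed, by a dimension count the two triangularity conditions then cut out the spans of the $P_\rho$ with $\rho\geq\lambda$ and with $\rho\leq\lambda$.

Suppose that $\rho\unrhd\tilde\lambda$ has the same size and core as $\tilde\lambda$. Compare the sums of the beads above a point which is far below the gaps of the old runners and far above the beads of the new one. Dominance forces the first $l$ components of the quotient of $\rho$ to have total size at least $n(\lambda)$, so the last component is empty. Hence $\tilde P_{\tilde\lambda}$ does not involve $X^{(l)}$. Now set $X^{(l)}=0$ in its second triangularity condition. As $\lambda\mapsto\tilde\lambda$ preserves the lexicographic order, we find $\tilde P_{\tilde\lambda}=P_\lambda$. Thus
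\[
\tilde H_{\tilde\lambda}[X]=H_\lambda[\Phi X],\qquad \Phi=D\Gamma^{-1}\operatorname{pr}\tilde\Gamma\tilde D^{-1},
\]
where $\operatorname{pr}$ forgets the last coordinate.

The matrix $\Phi$ is surjective and $\Phi\epsilon_0=\epsilon_0$. So \eqref{eq:branch} and \eqref{eq:eval0} descend from $l+1$ to $l$. So does \eqref{eq:classical}, with $A_{\kappa,m}$ a monomial multiple of $\Phi\tilde A_{\tilde\kappa,m}$. The $l$ instances of \eqref{eq:classical} with $n(\lambda)=1$ determine $A_{\kappa,m}$. It therefore has entries in $\Q(t_1,t_2)$ and is independent of $n$ and $R$. Finally, $A_{\emptyset,m}=\epsilon_m$ is clear for $l=1$. For $l=2$ it follows from $H_{(2)}=p_1^{(0)}+t_1p_1^{(1)}$ and $H_{(1,1)}=p_1^{(0)}+t_2p_1^{(1)}$.
\end{proof}

Since $c-1=(1-\hbar)(y+y^2+\cdots)$, iterating \eqref{eq:branch} gives
\begin{equation}\label{eq:Schain}
S_{\lambda\nu}=\sum_{\nu=\nu^0\subset\nu^1\subset\cdots}\ \prod_{k\geq1}y^{n(\lambda)-n(\nu^{k-1})}\,w_{\nu^k\nu^{k-1}}.
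\end{equation}
The sum is over weakly increasing sequences of partitions with core $\kappa$ which are eventually equal to $\lambda$.

\section{Nakajima quiver varieties}

\subsection{Cyclic quiver varieties}

A framed representation is a $\Z/l$-graded vector space $V$ with maps $A,B:V\to V$ of degrees $1$ and $-1$, and maps $a:\C\to V_0$ and $b:V_0\to\C$. It is $\theta$-stable if
\begin{itemize}
\item $\theta\cdot\dim U>0$ for every nonzero subrepresentation $U$ killed by $b$, and
\item $\theta\cdot\dim U<0$ for every nonzero quotient $U$ which kills the image of $a$.
\end{itemize}
We call $\theta$ generic if it is orthogonal to no affine root. Then $\qv_\theta(\dv)$ parameterizes stable representations with $\mu=[A,B]+ab=0$, see \cite{Nak98}. For positive $\theta$, stability means that the image of $a$ generates $V$. In that case the fixed points are the partitions $\lambda$ with $\dv_i$ boxes of color $i$, and $\tb|_\lambda=\overline B_\lambda$.

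For graded $K$-theory classes define
\begin{align*}
\langle V,U\rangle&=\sum_i\big((1+\hbar)V_i^\vee U_i-t_1V_{i+1}^\vee U_i-t_2V_i^\vee U_{i+1}\big),\\
E(V,U)&=U_0+\hbar V_0^\vee-\langle V,U\rangle.
\end{align*}
The tangent bundle is $T=E(\tb,\tb)$. The rank of $\langle V,U\rangle$ is the Cartan pairing $(\dim V,\dim U)$. It satisfies $(\beta,\beta)=2Q(\beta)$ and $\eta\cdot\beta=\beta_0-(\dv,\beta)$, and its kernel is $\Z\delta$. A partition with dimension vector $\dv$ has $n(\lambda)=\dv_0-Q(\dv)$. Hence
\[
k_m(\dv)=\dv_m-\dv_0+Q(\dv)
\]
is the number of boxes of color $m$ in its core.

\begin{lem}\label{lem:k}
For all $\dv\in\Z^l$ we have $k_m(\dv)\geq0$. Equality implies $\dv_i\leq\dv_0$ for all $i$.
\end{lem}

\begin{proof}
With $e_i=\dv_{i+1}-\dv_i$ we have
\[
2k_m(\dv)=\sum_{0\leq i<m}e_i(e_i+1)+\sum_{m\leq i<l}e_i(e_i-1).
\]
Each term is nonnegative. If all vanish, then $e_i\leq0$ for $i<m$ and $e_i\geq0$ for $i\geq m$.
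\end{proof}

\subsection{Reflection isomorphisms}

\begin{lem}\label{lem:refl}
Let $\theta$ be generic with $\theta\cdot\delta>0$. There is a core $\kappa=\kappa(\theta)$ and a labeling of $\bigsqcup_n\qv_\theta(n\delta)^\bT$ by the partitions with core $\kappa$, with $n=n(\lambda)$, such that
\[
E(\tb|_\lambda,\tb|_\nu)=E_{\lambda\nu},\qquad \ext(u\tb_0^\vee|_\lambda)=H_\lambda[(1-u)\epsilon_0].
\]
Every core arises in this way.
\end{lem}

\begin{proof}
A sequence of simple reflections, empty if $l=1$, carries $\theta$ to the positive chamber. The corresponding $\bT$-equivariant isomorphisms \cite{Nak03} carry the dimension vector $n\delta$ to $\dim\kappa+n\delta$. Here $\kappa$ runs over the orbit of $\emptyset$ under the affine Weyl group, which consists of all cores.

The reflection at a vertex $i$ with $\theta_i>0$ preserves $\tb_j$ for $j\neq i$ and replaces $\tb_i$ by $\hbar(M(\tb)-\tb_i)$, where $M(V)=t_1^{-1}V_{i+1}+t_2^{-1}V_{i-1}+\delta_{i,0}$. The terms of $E(V,U)$ involving the vertex $i$ are
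\[
M(V)^\vee U_i+\hbar V_i^\vee M(U)-(1+\hbar)V_i^\vee U_i.
\]
Expanding shows that this is unchanged when the replacement is made in both $V$ and $U$. So the first formula reduces to the positive chamber, where it is the definition of $E_{\lambda\nu}$. Taking $\nu=\kappa$ gives $E_{\lambda\kappa}=\hbar\tb_0^\vee|_\lambda$, and the second formula follows from \eqref{eq:eval0}.
\end{proof}

Suppose $\dim V=n\delta$ and $\dim U=n'\delta$. Then $\langle V-U,U\rangle$ has rank $0$ and trivial determinant. So $E(V,U)-E(U,U)=\hbar(V_0-U_0)^\vee-\langle V-U,U\rangle$ has rank $n-n'$, and
\begin{equation}\label{eq:det}
\det\big(E(V,U)-E(U,U)\big)=\hbar^{n-n'}\det U_0/\det V_0.
\end{equation}
On the varieties $\qv_\theta(n\delta)$ it follows that
\begin{equation}\label{eq:wbar}
\lb|_\lambda\,w_{\lambda\nu}=(-\hbar)^{n(\lambda)-n(\nu)}\,\overline w_{\lambda\nu}\,\lb|_\nu.
\end{equation}

\section{Quasimap counts}\label{sec:qm}

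We follow \cite[sections 6 and 7]{Ok}. The torus $\C^\times_q$ acts on $\mathbb P^1$ with cotangent weight $q$ at $0$. Thus if $\mathcal O(d)$ has trivial weight at $0$, it has weight $q^d$ at $\infty$. On quasimap spaces we use
\[
\widehat{\mathcal O}_{\mathrm{vir}}=\ovir\otimes\big(\mathcal K_{\mathrm{vir}}\otimes\lb|_0\otimes\lb|_\infty^{-1}\big)^{1/2}.
\]
The bare vertex $\ver\tau$ and the capped vertex $\cver\tau$ are both given by
\[
\mathcal K_\qv^{-1/2}\sum_dz^d\operatorname{ev}_{0,*}\big(\widehat{\mathcal O}_{\mathrm{vir}}\otimes\operatorname{ev}_\infty^*\tau\big).
\]
The first uses quasimaps nonsingular at $0$, and the second uses quasimaps relative to $0$.

The usual polarization $T^{1/2}=\tb_0+\sum_i(t_2\tb_i^\vee\tb_{i+1}-\tb_i^\vee\tb_i)$ satisfies $\lb=\det T^{1/2}\otimes\mathcal N^2$ up to a character, where $\mathcal N=\bigotimes_i(\det\tb_i)^{\dv_{i+1}-\dv_i}$. So our vertices with descendant $\tau$ are $\mathcal N$ times the vertices for $T^{1/2}$ with descendant $\mathcal N^{-1}\tau$. For $\dv=n\delta$ the bundle $\mathcal N$ is trivial.

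We need the following facts from \cite[sections 7.1, 7.4, 7.5]{Ok}. All statements about $q$ refer to individual coefficients of series in $z$.
\begin{itemize}
\item $\cver\tau$ is a Laurent polynomial in $q$.
\item $\cver\tau=\Psi\ver\tau$, where the capping operator $\Psi=1+O(z)$ does not depend on $\tau$.
\item $\Psi$ is regular at $q=0$ and tends to $1$ as $q\to\infty$.
\end{itemize}
The last fact holds because $q$ enters $\Psi-1$ only through the factor $(1-q\psi)^{-1}$ from smoothing the node at $0$. These facts give the following at once.

\begin{lem}\label{lem:rigid}
If $\ver\tau$ has a finite limit as $q\to\infty$, then $\cver\tau$ is a polynomial in $q^{-1}$ with the same limit. If $\ver\tau$ is also regular at $q=0$, then $\cver\tau$ equals this limit.
\end{lem}

\section{Limits of the vertex function}

\subsection{Fixed quasimaps and localization}

By the Rees construction, a $\C^\times_q$-fixed quasimap nonsingular at $0$ is a point $V$ of $\qv_\theta(\dv)$ with a decreasing filtration $F^\bullet$ by subrepresentations, such that $\operatorname{im}a\subset F^0$ and $b(F^1)=0$. With $V^{[d]}=F^d/F^{d+1}$, its fiber at $\infty$ is $V_\infty=\sum_dq^dV^{[d]}$. For $k\geq1$ put
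\[
\beta^k=\dim F^k,\qquad\gamma^k=\dim V/F^{1-k}.
\]
The degree of the quasimap is $\deg=\sum_k(\beta^k-\gamma^k)$. By stability, $\theta\cdot\gamma^k<0$ whenever $\gamma^k\neq0$.

Let $\pi:\fl\to\qv_\theta(\dv)$ be the projective scheme of filtrations with given $\beta^k$ and $\gamma^k$. Define $T^{[d]}$ by $E(V_\infty,V_\infty)=\sum_dq^dT^{[d]}$. Then $T^{[-d]}=\hbar(T^{[d]})^\vee$. Put $T^-=\sum_{d<0}T^{[d]}$.

\begin{prop}\label{prop:asymp}
The virtual tangent bundle of $\fl$ is $T-T^-$. The contribution of $\fl$ to $\ver\tau$ is $z^{\deg}\pi_*(\ovir_\fl\otimes\tau(V_\infty)\otimes\Theta)$, for a class $\Theta$ satisfying
\begin{align*}
\Theta&=O\big(q^{-\sum_k(\eta\cdot\beta^k+Q(\beta^k)+Q(\gamma^k))}\big)&&(q\to\infty),\\
\Theta&=O\big(q^{\sum_k(Q(\beta^k)+\eta\cdot\gamma^k+Q(\gamma^k))}\big)&&(q\to0).
\end{align*}
If all $\gamma^k$ vanish, then
\[
z^{\deg}\Theta=(-1)^{\rk T^-}\det T^-\cdot\prod_ky_{\beta^k}\,q^{-\eta\cdot\beta^k-Q(\beta^k)}\cdot\big(1+O(q^{-1})\big).
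\]
\end{prop}

\begin{proof}
The virtual tangent bundle of the quasimap space restricts to
\[
T+\sum_{d>0}\Big(T^{[d]}(q+\dots+q^d)-T^{[-d]}(1+q^{-1}+\dots+q^{1-d})\Big).
\]
Its fixed part is $T-T^-$, which contributes $\ovir_\fl\otimes(\det T^-)^{1/2}$ after division by $\mathcal K_\qv^{1/2}$. A moving Chern root $x$ contributes $(x^{1/2}-x^{-1/2})^{-1}$. Pairing a root $x$ of $T^{[d]}$ with the root $\hbar/x$ of $T^{[-d]}$, we get
\[
\Theta=q^{-\eta\cdot\deg/2}\prod_{d>0}\prod_{x\in T^{[d]}}\Big(-\frac\hbar x\Big)\big(-\hbar^{-1/2}q^{-1/2}\big)^d\,\frac{\prod_{j=1}^{d-1}(1-\hbar q^{-j}/x)}{\prod_{j=1}^{d}(1-q^{-j}/x)},
\]
where roots are counted with their signed multiplicities. Each factor has order exactly $q^{-d/2}$ at infinity and $q^{d/2}$ at zero. A term of $T^{[d]}$ crosses $d$ steps of the filtration. Counting one step at a time gives
\[
\sum_{d>0}d\rk T^{[d]}=\sum_k\big(r(\beta^k)+r(\gamma^k)\big),
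\]
where $r(\beta)=\beta_0-(\beta,\dv-\beta)=\eta\cdot\beta+2Q(\beta)$. All the claims follow.
\end{proof}

Define
\[
g(\beta)=\eta\cdot\beta+Q(\beta)-\beta_m=k_m(\dv-\beta)-k_m(\dv).
\]
The exponents of $q$ in $\sigma_m(V_\infty)$ lie between $\eta\cdot\deg-\sum_k\beta^k_m$ and $\eta\cdot\deg+\sum_k\gamma^k_m$. This gives the following bounds.

\begin{cor}\label{cor:bounds}
The contribution of $\fl$ to $\ver{\sigma_m}$ is
\[
O\big(q^{-\sum_k(Q(\beta^k)+g(\gamma^k))}\big)\ \text{ as }q\to\infty,\qquad
O\big(q^{\sum_k(g(\beta^k)+Q(\gamma^k))}\big)\ \text{ as }q\to0.
\]
\end{cor}

\subsection{The positive stability condition}

Suppose that all $\gamma^k$ vanish, and put $U^k=V/F^{k+1}$ for $k\geq0$. Then
\begin{equation}\label{eq:Tminus}
T^-=\sum_{k\geq1}\big(E(U^k,U^{k-1})-E(U^{k-1},U^{k-1})\big).
\end{equation}

Now let $\theta$ be positive, so that the $\gamma^k$ always vanish. The weights of $\tb|_\lambda$ are distinct. Hence the $\bT$-fixed points of $\fl$ over $\lambda$ are isolated and reduced. They are the sequences of partitions $\nu^0\subset\nu^1\subset\cdots$, eventually equal to $\lambda$, with $U^k=\overline B_{\nu^k}$ and $\beta^k=\dim(\lambda/\nu^{k-1})$. By \eqref{eq:Tminus}, $T^-$ has no constant term at such a point. Its localization weight for $\pi_*$ is therefore $\ext((T^-)^\vee)$. Multiplication by $(-1)^{\rk T^-}\det T^-$ turns this into $\ext(T^-)$, and we obtain the following.

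\begin{cor}\label{cor:chains}
For positive $\theta$, the sequence $\nu^\bullet$ contributes
\[
\tau(V_\infty)\cdot\prod_{k\geq1}y_{\beta^k}\,q^{-\eta\cdot\beta^k-Q(\beta^k)}\,w_{\nu^k\nu^{k-1}}\cdot\big(1+O(q^{-1})\big)
\]
to $\ver\tau_\lambda$.
\end{cor}

\section{Variation of stability}

Let $\theta$ be generic with $\theta\cdot\delta>0$. Given $n=n_N\geq\dots\geq n_0\geq0$, let $\fl$ be the fixed locus over $\qv_\theta(n\delta)$ with all $\gamma^k=0$ and $\dim U^k=n_k\delta$. The quotients $U^k$ need not be stable. Nevertheless, the descendant $\sigma_m$ behaves as if they were.

\begin{prop}\label{prop:vgit}
With the labeling of Lemma \ref{lem:refl},
\[
\pi_*\big(\ovir_\fl\otimes\sigma_m(U^0)\big)\big|_\lambda=\sum_{\substack{n(\nu^k)=n_k\\ \nu^N=\lambda}}\overline w_{\nu^N\nu^{N-1}}\cdots\overline w_{\nu^1\nu^0}\;\sigma_m|_{\nu^0}.
\]
\end{prop}

We use two general results. First, a virtual structure sheaf depends only on the scheme and the $K$-theory class of the virtual tangent bundle \cite{Th}. Applied to $\bT$-fixed loci, this gives the same statement in localized equivariant $K$-theory.

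For the second, given a virtual representation $W$ of $\C^\times$ with weight spaces $W(j)$, put $\nw(W)=\sum_{j<0}|j|\dim W(j)$.

\begin{thm}[{\cite{Tel}, \cite[Theorem 3.29]{HL}}]\label{thm:quant}
Let a reductive group $G$ act on a smooth variety $Y$ which is projective over an affine variety, and fix an ample linearization. Let $\mathcal G$ be an equivariant perfect complex. Suppose that at every fixed point of every nontrivial cocharacter of $G$, all weights of the derived fiber of $\mathcal G$ are less than $\nw(TY-\operatorname{Lie}G)$. Then the restriction $R\Gamma(Y,\mathcal G)^G\to R\Gamma(Y^{\mathrm{ss}},\mathcal G)^G$ is an isomorphism.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:vgit}]
We use induction on $N$, the case $N=0$ being trivial. Write $\qv=\qv_\theta(n\delta)$ and $\qv'=\qv_\theta(n_{N-1}\delta)$. Let $\fl'\to\qv'$ be the fixed locus for $n_{N-1},\dots,n_0$. Moving $\theta$ within its chamber, we may assume that it is rational and that $\theta\cdot\beta\neq0$ for all nonzero $0\leq\beta\leq n\delta$.

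\emph{Step 1: an auxiliary space.} Fix a graded vector space $V'$ of dimension $n_{N-1}\delta$ and let $G=\prod_iGL(V_i')$. Let $Y\to\qv$ be the smooth $G$-variety whose fiber over $(V,A,B,a,b)$ consists of
\begin{itemize}
\item a graded flag $V'=F^0\supset\dots\supset F^N=0$ with $\dim V'/F^{k+1}=n_k\delta$,
\item maps $(A',B',a',b')$ on $V'$, such that $A'$ and $B'$ preserve the flag and $b'(F^1)=0$,
\item a graded linear map $\phi:V\to V'$.
\end{itemize}
The moment map $\mu'$ of $V'$ is a section of $\hbar\mathfrak p$, where $\mathfrak p$ is the parabolic subalgebra of the flag. Consider Nakajima's maps $\mathcal C^0\xrightarrow{d^0}\mathcal C^1\xrightarrow{d^1}\mathcal C^2$, where $\mathcal C^0=\bigoplus_i\Hom(V_i,V_i')$, $\mathcal C^2=\hbar\mathcal C^0$, and
\begin{align*}
d^0\phi&=(A'\phi-\phi A,\ B'\phi-\phi B,\ -\phi a,\ b'\phi),\\
d^1(x_1,x_2,x_3,x_4)&=A'x_2-x_2A+x_1B-B'x_1+x_3b+a'x_4.
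\end{align*}
We have $\mathcal C^1-\mathcal C^0-\mathcal C^2=E(V,V')$. The section $s=d^0\phi+(0,0,a',-b)$ vanishes exactly when $\phi$ is a map of framed representations, and $d^1s=\mu'\phi$. Let $Z\subset Y$ be defined by $\mu'=0$ and $s=0$.

For $t\geq0$ put $\theta^t=\theta+t\delta$. Let $Y_t$ be the locus where $V'$ is $\theta^t$-semistable, with $\phi$ regarded as additional framing. Explicitly, subrepresentations killed by $b'$ have $\theta^t\geq0$, and quotients killing the images of $a'$ and $\phi$ have $\theta^t\leq0$.

We claim that $d^1$ is surjective along $Z\cap Y_t$. The dual of its cokernel consists of the maps of representations $\psi:V'\to V$ with $\psi a'=0$ and $b\psi=0$. The image of $\psi\phi$ is both a subrepresentation of $V$ killed by $b$ and a quotient killing $a$. So $\psi\phi=0$ by stability. Semistability of $V'$ now gives $\theta^t\cdot\dim\operatorname{im}\psi\leq0$. If $\psi\neq0$, stability of $V$ gives $\theta\cdot\dim\operatorname{im}\psi>0$, which is impossible since $t\geq0$. This proves the claim.

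Near $Z\cap Y_t$, the pair $(\mu',s)$ is therefore a section of the vector bundle
\[
\mathcal E=\ker\big(\hbar\mathfrak p\oplus\mathcal C^1\to\mathcal C^2\big),\qquad(\xi,x)\mapsto d^1x-\xi\phi.
\]
Put $U=V'/F^1$ and $f=\det U_0\otimes\bigwedge^jU_m^\vee$. Let $\mathcal G$ be the Koszul complex of $(\mu',s)$ tensored with $f$. It is supported on $Z$, so it extends by zero to a perfect complex on $Y_t$.

\emph{Step 2: the invariant pushforward of $\mathcal G$ from $Y_t$ to $\qv$ is independent of $t$.} The set $Y_t$ changes only at finitely many values of $t$. Fix one of them. Locally over $\qv$ and over the GIT quotient for $\theta^t$, the variety $Y_t$ is projective over an affine variety. Linearize by the character $\pm\delta$ plus a small multiple of an ample bundle on the flag variety. The semistable locus is then $Y_{t\pm\varepsilon}$. So it suffices to check the hypothesis of Theorem \ref{thm:quant} at points of $Z\cap Y_t$.

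Let a nontrivial cocharacter of $G$ fix such a point. The weights of the Koszul complex are at most $\nw(\mathcal E)$. We must therefore show that the weights of $f$ are less than $\nw(\mathcal T)$, where
\[
\mathcal T=T_{Y/\qv}-\operatorname{Lie}G-\mathcal E=\hbar U_0^\vee-\hbar V_0^\vee+\langle V,V'\rangle-\sum_{i\leq k}\langle W^i,W^k\rangle
\]
and $W^i=F^i/F^{i+1}$. For $e\in\Z$, let $\alpha^i_e$ be the dimension vector of the part of $W^i$ of weight at least $e$, and let $\alpha_e=\sum_i\alpha^i_e$. The dimensions of $V$ and of the $W^i$ lie in the kernel of the Cartan pairing, and $V$ has weight $0$. Hence
\[
\nw\langle V,V'\rangle=0,\qquad\nw\langle W^i,W^k\rangle=\sum_e(\alpha^i_e,\dim W^k-\alpha^k_e)=-\sum_e(\alpha_e^i,\alpha_e^k).
\]
It follows that
\[
\nw(\mathcal T)=\nw(U_0^\vee)+\sum_e\Big(Q(\alpha_e)+\sum_iQ(\alpha^i_e)\Big).
\]
On the other hand, the weights of $f$ are at most
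\begin{align*}
\nw(U_0^\vee)-\nw(U_0)+\nw(U_m)&=\nw(U_0^\vee)+\sum_{e\leq0}\big((\alpha^0_e)_0-(\alpha^0_e)_m\big)\\
&\leq\nw(U_0^\vee)+\sum_eQ(\alpha_e^0),
\end{align*}
by Lemma \ref{lem:k}. It remains to find $e$ with $Q(\alpha_e)>0$. Take a nonzero weight space of $V'$ of nonzero weight. It is a direct summand of the representation, it is killed by $b'$, and the projection onto it kills $a'$ and $\phi$. So its dimension is orthogonal to $\theta^t$. Since $\theta^t\cdot\delta>0$, this dimension is not in $\Z\delta$. Thus some $\alpha_e$ is not in $\Z\delta$, as required.

\emph{Step 3: the two ends.} For $t\gg0$, a point of $Z$ lies in $Y_t$ exactly when $\phi$ is surjective. So $(Z\cap Y_t)/G=\fl$, and $\mathcal T=-T^-$ there. The pushforward of $\mathcal G$ is $\pi_*(\ovir_\fl\otimes f)$.

For $t=0$, a point of $Z$ lies in $Y_0$ exactly when $V'$ is $\theta$-stable without $\phi$. Indeed, a quotient of $V'$ killing $a'$ is an extension of a quotient killing $\phi$ by a quotient of $V$ killing $a$. On $\qv\times\qv'$ the map $d^0$ is injective by stability, so $\ker d^1/\operatorname{im}d^0$ is a vector bundle of class $E=E(V,V')$. The scheme $(Z\cap Y_0)/G$ is the zero locus in $\qv\times\fl'$ of the section of this bundle induced by $(0,0,a',-b)$. The pushforward of $\mathcal G$ is therefore the pushforward of $\ext(E^\vee)\otimes\ovir_{\fl'}\otimes f$ from $\qv\times\fl'$ to $\qv$.

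Equating the two ends, localizing on $\qv'$, and using Lemma \ref{lem:refl}, we get
\[
\pi_*(\ovir_\fl\otimes f)|_\lambda=\sum_{n(\nu)=n_{N-1}}\overline w_{\lambda\nu}\;\pi_*(\ovir_{\fl'}\otimes f)|_\nu.
\]
The inductive hypothesis finishes the proof.
\end{proof}

\section{Derivation of the main formulas}

\begin{proof}[Proof of Theorem \ref{thm:A}]
All $\gamma^k$ vanish. By Corollary \ref{cor:bounds}, $\ver{\sigma_m}$ has a limit as $q\to\infty$. Only sequences $\nu^\bullet$ with all $\beta^k\in\Z\delta$ contribute to it, and these are the sequences of partitions with core $\kappa$. We have
\[
\sigma_m(V_\infty)=q^{\sum_k\eta\cdot\beta^k}\,\lb|_\lambda\Big(\ext\big(uB^{(m)}_{\nu^0}\big)+O(q^{-1})\Big).
\]
By Lemma \ref{lem:rigid}, Corollary \ref{cor:chains}, and \eqref{eq:Schain}, $\cver{\sigma_m}_\lambda$ is a polynomial in $q^{-1}$ with constant term
\[
\lb|_\lambda\sum_\nu S_{\lambda\nu}\,\ext\big(uB^{(m)}_\nu\big).
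\]
Now apply \eqref{eq:classical}, and then \eqref{eq:S} with $X=\epsilon_0-uA_{\kappa,m}$. This gives the stated formula.

If $\kappa$ has no box of color $m$, then $k_m(\dv)=0$, so $g\geq0$ by Lemma \ref{lem:k}. Then $\ver{\sigma_m}$ is regular at $q=0$ by Corollary \ref{cor:bounds}, and $\cver{\sigma_m}$ is independent of $q$.

Conversely, suppose that $\kappa$ has a box of color $m$ and that $\cver{\sigma_m}_\kappa$ is independent of $q$. By the formula just proved, it equals $\sigma_m|_\kappa$. The quiver variety for $\kappa$ is a point, so $\Psi$ is an invertible scalar. Comparing the lowest and highest coefficients in $u$ gives
\[
\ver{\lb\otimes(\det\tb_m)^{-1}}=(\det\tb_m|_\kappa)^{-1}\,\ver{\lb}.
\]
By definition, the left side is obtained from the right side by the substitution $z_m\mapsto q^{-1}z_m$. Hence $\ver\lb$ does not involve $z_m$.

Let $\nu$ be obtained by removing the whole rim of $\kappa$, and let $\beta=\dim(\kappa/\nu)$. The rim meets each diagonal of $\kappa$ once, so $\beta_m>0$. Its length is a hook length of $\kappa$, hence not divisible by $l$, so $Q(\beta)=1$. The partition $\nu$ has the shape of $\kappa$ without its first row and column. It is thus a core, and no other partition has its dimension vector.

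Since $\kappa$ is a core, every nonzero $\beta^k$ in Corollary \ref{cor:chains} has $Q(\beta^k)\geq1$. A sequence with two or more nonzero $\beta^k$ therefore contributes $O(q^{-2})$ to $\ver\lb$. So the term of degree $\beta$ in $\ver\lb$ is $y_\beta w_{\kappa\nu}q^{-1}+O(q^{-2})$. This is nonzero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We begin with part 3. Since $k_m(n\delta)=0$, we have $g\geq0$. By Corollary \ref{cor:bounds} and Lemma \ref{lem:rigid}, $\cver{\sigma_m}=\lim_{q\to\infty}\ver{\sigma_m}$. A fixed locus contributes to the limit only if $Q(\beta^k)=g(\gamma^k)=0$ for all $k$.

If $m=0$, the equation $g(\gamma^k)=0$ means $\gamma^k\in\Z_{\geq0}\delta$. For any $m$, it implies $\gamma^k_i\geq\gamma^k_0$ for all $i$, by Lemma \ref{lem:k}. Under either hypothesis of part 3 we get $\theta\cdot\gamma^k\geq0$, so $\gamma^k=0$.

Thus only the loci of Proposition \ref{prop:vgit} contribute. On them, \eqref{eq:det} and \eqref{eq:Tminus} give
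\[
(-1)^{\rk T^-}\det T^-=(-\hbar)^{n-n_0}\det U^0_0/\det V_0.
\]
By Proposition \ref{prop:asymp}, the limit of the contribution of $\fl$ is
\[
(-\hbar)^{n-n_0}\prod_{k\geq1}y^{n-n_{k-1}}\cdot\pi_*\big(\ovir_\fl\otimes\sigma_m(U^0)\big).
\]
Part 3 now follows from Proposition \ref{prop:vgit}, \eqref{eq:wbar}, and \eqref{eq:Schain}.

For $m=0$, Lemma \ref{lem:refl} and \eqref{eq:S} turn part 3 into
\begin{equation}\label{eq:sigma0}
\cver{\sigma_0}_\lambda=\lb|_\lambda\,H_\lambda[(c-u)\epsilon_0].
\end{equation}
We also have $\lb|_\lambda H_\lambda[X\epsilon_0]=(-1)^n\overline H_\lambda[-X\epsilon_0]$ for any scalar alphabet $X$. To see this, it suffices to take $X=(1-\hbar)(x_1+\dots+x_N)$ with $N$ arbitrary, and then it follows by iterating \eqref{eq:branch} and using \eqref{eq:wbar}. Since $\tau_0(u)=(-u)^n\sigma_0(u^{-1})$, part 1 follows.

For part 2, consider the transposition $(A,B,a,b)\mapsto(A^t,B^t,b^t,-a^t)$, where the new space at vertex $i$ is $\hbar V_{-i}^\vee$. It is a $\bT$-equivariant isomorphism of quotient stacks which exchanges $\theta$ and $\theta^*$. So it identifies the quasimap spaces, with $z_i\mapsto z_{-i}^{-1}$. It carries $\tau_0$ to $\ext(\hbar u\tb_0^\vee)$. It also inverts $\lb$ up to a character, which multiplies $\widehat{\mathcal O}_{\mathrm{vir}}$ by $\lb|_\infty\otimes\lb|_0^{-1}$. Hence the capped vertex for $\theta^*$ is obtained from \eqref{eq:sigma0} by dividing by $\lb|_\lambda$ and substituting $u\mapsto\hbar u$ and $y\mapsto(\hbar y)^{-1}$. The last substitution sends $c$ to $\hbar c^{-1}$.
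\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
All $\gamma^k$ vanish, so $\tau_m(V_\infty)$ is a polynomial in $q$. By Proposition \ref{prop:asymp}, $\ver{\tau_m}$ is regular at $q=0$. At a sequence $\nu^\bullet$, the leading term of $\tau_m(V_\infty)$ is
\[
q^{\sum_k\beta^k_m}\,(-u)^{\dv_m}\det\tb_m|_\lambda\;\ext\big(u^{-1}B^{(m)}_{\nu^0}\big).
\]
Since $k_m(\dv)=0$, the leading exponent of $q$ in Corollary \ref{cor:chains} is
\[
-\sum_{k\geq1}g(\beta^k)=-\sum_{k\geq0}k_m(\dim\nu^k)\leq0.
\]
Equality holds exactly when every $\nu^k$ is $m$-free. By Lemma \ref{lem:rigid}, $\cver{\tau_m}_\lambda$ is the sum of the leading coefficients of these sequences. Group the sequences by their distinct terms $\lambda=\nu_0\supsetneq\dots\supsetneq\nu_r$. Since $w_{\nu\nu}=1$, summing over the multiplicity of $\nu_j$ produces the factor $y_{\lambda/\nu_j}/(1-y_{\lambda/\nu_j})$. This proves the formula.

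Now let $m\neq0$, take the empty core, and set $z_i=0$ for all $i\neq m$. We have $k_m(n\delta-j\epsilon_m)=j^2-j$. So the only nontrivial chains left remove a single box of color $m$. Every $\cver{\tau_m}_\lambda$ thus becomes a polynomial of degree at most one in $\zeta=z_m/(\hbar-z_m)$. For the hook $\rho=(l-m,1^m)$ there is exactly one such chain, and the degree is exactly one.

Suppose $\varphi$ exists. The $H_\lambda$ with empty core form a basis, so after the same substitution every value of $\varphi$ has degree at most one in $\zeta$. But $\varphi(H_\rho^2)=\varphi(H_\rho)^2$ has degree two, a contradiction. The same argument applies to the basis $\overline H_\lambda$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{FW} S. Albion Ferlinc and J. J. Wen, \emph{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.
\bibitem{AD} J. Ayers and H. Dinkins, \emph{Wreath Macdonald polynomials, quiver varieties, and quasimap counts}, arXiv:2410.07399.
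\bibitem{AS} J. Ayers and A. Smirnov, \emph{Capped vertex functions for $\mathrm{Hilb}^n(\C^2)$}, arXiv:2406.00498.
\bibitem{BF} R. Bezrukavnikov and M. Finkelberg, \emph{Wreath Macdonald polynomials and the categorical McKay correspondence}, with an appendix by V. Vologodsky, Camb. J. Math. 2 (2014).
\bibitem{CNO} E. Carlsson, N. Nekrasov, and A. Okounkov, \emph{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. 14 (2014).
\bibitem{CO} E. Carlsson and A. Okounkov, \emph{Exts and vertex operators}, Duke Math. J. 161 (2012).
\bibitem{DS} H. Dinkins and A. Smirnov, \emph{Capped vertex with descendants for zero dimensional $A_\infty$ quiver varieties}, arXiv:2005.12980.
\bibitem{GSY} A. Gholampour, A. Sheshmani, and S.-T. Yau, \emph{Nested Hilbert schemes on surfaces: virtual fundamental class}, arXiv:1701.08899.
\bibitem{Hai} M. Haiman, \emph{Combinatorics, symmetric functions, and Hilbert schemes}, Current Developments in Mathematics 2002, Int. Press, 2003.
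\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem{JM} G. James and A. Mathas, \emph{Equating decomposition numbers for different primes}, J. Algebra 258 (2002).
\bibitem{Nak98} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).
\bibitem{Nak03} H. Nakajima, \emph{Reflection functors for quiver varieties and Weyl group actions}, Math. Ann. 327 (2003).
\bibitem{Ok} A. Okounkov, \emph{Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.
\bibitem{RW} M. Romero and J. J. Wen, \emph{Tesler identities for wreath Macdonald polynomials}, arXiv:2505.01732.
\bibitem{Sm} A. Smirnov, \emph{Rationality of capped descendent vertex in $K$-theory}, arXiv:1612.01048.
\bibitem{Tel} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem{Th} R. P. Thomas, \emph{A $K$-theoretic Fulton class}, Facets of Algebraic Geometry, vol. II, Cambridge Univ. Press, 2022.
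\bibitem{Zhu} T. Zhu, \emph{Rationality of the $K$-theoretical capped vertex function for Nakajima quiver varieties}, arXiv:2411.17665.
\end{thebibliography}

\end{document}
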